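\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\rn}{\bm}
\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\rest}{\mathord{\vert}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\UCouple}{\texttt{UCouple}}
\newcommand{\UInduce}{\texttt{UInduce}}
\newcommand{\lin}{\psi_{\mathrm{lin}}}
\newcommand{\low}{\rn{\theta}_{\leq\ell}}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the characterization\\ of unique coupleability}
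\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Coregliano and Razborov showed that seven quasirandomness properties of a limit of
  combinatorial structures, among them unique coupleability, weak independence and locality,
  are equivalent. We give a short proof of this theorem, for all theories and all levels of the
  hierarchy. It consists of two applications of an elementary entropy inequality and one
  comparison of coefficients. The uniqueness theorem for theons, amalgamation, the
  $L_1$-topology and the theory of quasirandom hypergraphs are not needed. The same lemmas
  give the companion characterization of unique inducibility.
\end{abstract}

\section{Introduction}

Since the work of Thomason~\cite{Tho87} and Chung--Graham--Wilson~\cite{CGW89} it has been known
that many tests of whether a graph resembles a random one have the same outcome. For hypergraphs
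such tests split into a hierarchy~\cite{LM15,Tow17,ACHPS18}. Coregliano and Razborov~\cite{CR23}
used their theory of limit objects~\cite{CR20} to define hierarchies that make sense for
relational structures of any kind.

A limit object can be viewed as a random structure $\rn K$ on the positive integers, computed by
a fixed local rule from independent variables $\rn\theta_A$, one for each finite non-empty set $A$
of vertices. It has \emph{rank} at most $\ell$ if the variables with $|A|\leq\ell$ suffice. It
satisfies $\UCouple[\ell]$ if the only way to place it on a common vertex set with an object of
rank at most $\ell$ is to make the two independent. The central theorem of~\cite{CR23}
(Theorem~3.10 there, Theorem~\ref{thm:UCouple} below) gives six other descriptions of this
property. For example, it is enough to test $\rn K$ against one quasirandom hypergraph in each
arity up to $\ell$. It is also equivalent to ask that $\rn K$ be independent of the variables with
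$|A|\leq\ell$ (\emph{weak independence}), or that restrictions of $\rn K$ to sets pairwise sharing
at most $\ell$ vertices be independent (\emph{locality}).

The proof in~\cite[Sections~4--7]{CR23} starts from the uniqueness theorem for representations of
limit objects and derives from it alignment and amalgamation results. The class of available tests
is then enlarged in five stages, the last two of which take place in an $L_1$-topology on limit
objects. Locality is handled through a weaker property, $\UInduce[\ell]$, and through the theorem
of~\cite{Tow17,ACHPS18} relating clique discrepancy to counts of linear hypergraphs. Coregliano and
Towsner~\cite{CT24} later added further equivalent conditions, concerning representations with
extra order variables. We know of no different proof of the original equivalences.

\medskip

The proof given here uses none of these tools. Apart from routine implications, it has three steps.

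\begin{description}
\item[From locality to unique coupleability.] On $O(q)$ vertices there is room for $q^{\ell+1}$
  sets of a given size that pairwise share at most $\ell$ vertices. A local object behaves
  independently on these sets, while an object of rank at most $\ell$ has total entropy only
  $o(q^{\ell+1})$ on them. This is too little for the two to be correlated.
\item[From hypergraph tests to weak independence.] We bias each edge $A$ of a random
  $j$-hypergraph according to $\rn\theta_A$. After replacing each vertex of $A$ by $n$ copies, we
  have $n^j$ copies of $A$ but at most $n^{j-1}$ copies of any set not containing $A$. The same
  entropy count then lets us remove the variables $\rn\theta_A$ one at a time.
\item[From cliques to weak independence.] We color the vertices at random and let the colors decide
  which condition is imposed on each $\rn\theta_A$. Unique inducibility makes a polynomial in the
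  color probabilities vanish, and one of its coefficients is the covariance we need.
\end{description}

The ingredients have a history. The entropy inequality is textbook material~\cite{CT06}, and we
use it in the manner of Furstenberg's theorem that independent processes are disjoint from
processes of zero entropy~\cite{Fur67}. Entropy estimates for exchangeable structures like the one
in Lemma~\ref{lem:thin} are due to Aldous~\cite[Chapter~15]{Ald85},
Janson~\cite[Theorem~D.5]{Jan13} and Ackerman--Freer--Patel~\cite{AFP18}. The family of sets in the
first step is the usual polynomial design, as in~\cite{NW94}. The third step is a polarization
argument, akin to the passage from one test set to several in~\cite{Sha08,Jan11}. It is closest
to~\cite[Section~7]{CR23}, where an auxiliary partition of the vertices is used together with, for
$\ell=1$, a comparison of coefficients. The easy Lemma~\ref{lem:local} follows the argument
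of~\cite[Section~4]{CR23}.

\medskip

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the statements. Two
basic lemmas are proved in Section~\ref{sec:basic}. The first two steps are carried out in
Section~\ref{sec:UCouple} and the third in Section~\ref{sec:UInduce}. Section~\ref{sec:concl}
records a by-product.

\section{Preliminaries and notation}\label{sec:prelim}

Write $\NN_+\df\{1,2,\ldots\}$ and $[m]\df\{1,\ldots,m\}$. Let $r(V)$ be the family of finite
non-empty subsets of $V$, and $r(V,\ell)$ the subfamily of those of size at most $\ell$. For
$V=[m]$ we write $r(m)$ and $r(m,\ell)$. Random variables are in bold face, and logarithms are
binary.

\subsection{Model theory and limit theory}

As in~\cite{CR23}, a \emph{theory} $T$ is a universal theory in a finite relational language whose
predicates hold only on tuples of distinct vertices. The finite set of its models on $[m]$ is
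$\cK_m[T]$, and $[K]$ is the isomorphism type of a model $K$.

Let $(\Omega,\mu)$ be an atomless complete probability space, and let
$\rn\theta=(\rn\theta_A)_{A\in r(\NN_+)}$ be independent samples from it. For an injection
$\alpha\colon[m]\to\NN_+$, put $\alpha^*\rn\theta\df(\rn\theta_{\alpha(A)})_{A\in r(m)}$. Suppose
that each predicate $P$, of arity $k$ say, is assigned a measurable set
$\cN_P\subseteq\Omega^{r(k)}$ (product measures are completed). Define a random structure $\rn K$
on $\NN_+$ by
\[
  \rn K\vDash P(\alpha(1),\ldots,\alpha(k))\iff\alpha^*\rn\theta\in\cN_P.
\]
If $\rn K$ is almost surely a model of $T$, then $\cN$ is a \emph{$T$-on} (a \emph{theon}) and
$\rn K$ is its \emph{array}. A \emph{limit object} $\phi$ of $T$ is the distribution of such an
array, and we say that $\cN$ \emph{represents} $\phi$.

In~\cite{CR23} limit objects are written as positive homomorphisms
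$\phi\in\operatorname{Hom}^+(\mathcal A[T],\mathbb R)$ of the flag algebra. These are exactly the
functions $\phi(M)=\PP[\rn K\rest_{[|M|]}\cong M]$ arising from
$T$-ons~\cite[Theorem~6.3 and Section~7]{CR20}. This translation of the terminology is all that we
take from limit theory.

Let $\alpha^*\rn K\in\cK_m[T]$ be the pull-back of $\rn K$ along $\alpha$. It is a fixed function
of $\alpha^*\rn\theta$, and the distribution of $\alpha^*\rn\theta$ does not depend on $\alpha$. We
refer to this as \emph{exchangeability}.

Limit objects of $j$-uniform hypergraphs are called \emph{$j$-hypergraphons}. In the
\emph{quasirandom} one, $\psi_{j,p}$, the $j$-sets are edges independently with probability $p$.
The unique limit object of linear orders is denoted by $\lin$.

\subsection{Quasirandomness properties}

The following notions are those of~\cite[Section~2.2]{CR23}, expressed in terms of arrays.
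Throughout, $\ell\in\NN_+$ and $\low\df(\rn\theta_A)_{A\in r(\NN_+,\ell)}$.

\begin{definition}[rank and weak independence]
  A limit object has \emph{rank at most $\ell$} if it is represented by a theon whose sets $\cN_P$
  depend only on the coordinates $A$ with $|A|\leq\ell$. A theon is \emph{weakly
  $\ell$-independent} if its array is independent of $\low$. A limit object is \emph{weakly
  $\ell$-independent} if some theon representing it is.
\end{definition}

\begin{definition}[couplings]
  A \emph{coupling} of limit objects $\phi$ of $T$ and $\psi$ of $T'$ is (the distribution of) an
  array $(\rn K,\rn L)$ of the disjoint union $T\cup T'$ in which $\rn K$ has distribution $\phi$
  and $\rn L$ has distribution $\psi$. The coupling in which $\rn K$ and $\rn L$ are independent,
  obtained by taking the product of the underlying spaces, is $\phi\otimes\psi$. If there is no
  other, $\phi$ and $\psi$ are \emph{uniquely coupleable}. We write $\phi\in\UCouple[\ell]$ if this
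  is so for every $\psi$ of rank at most $\ell$, in every theory.
\end{definition}

\begin{definition}[unique inducibility]
  We say that $\phi$ is \emph{uniquely inducible} by an $\ell$-hypergraphon $\psi$ if, for every
  coupling $(\rn K,\rn G)$ of $\phi$ and $\psi$, every $m$ and every $M\in\cK_m[T]$, the events
  ``$\rn K\rest_{[m]}\cong M$'' and ``$\rn G\rest_{[m]}$ is complete'' are independent. We write
  $\phi\in\UInduce[\ell]$ if this is so for every $\ell$-hypergraphon $\psi$.
\end{definition}

\begin{definition}[locality]
  A limit object with array $\rn K$ is \emph{$\ell$-local} if the restrictions $\rn K\rest_{V_i}$
  are mutually independent for every family of finite sets $V_i\subseteq\NN_+$ such that
  $|V_i\cap V_{i'}|\leq\ell$ whenever $i\neq i'$. It is \emph{symmetrically $\ell$-local} if the
  same holds for the isomorphism types $[\rn K\rest_{V_i}]$.
\end{definition}

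For a finite family $\cC\subseteq r(\NN_+)$, a \emph{$\cC$-box} is an event of the form
``$\rn\theta_C\in B_C$ for all $C\in\cC$'', with $B_C\subseteq\Omega$ measurable. Boxes are closed
under intersection, so an event independent of all $\cC$-boxes is independent of
$(\rn\theta_C)_{C\in\cC}$. In particular, a theon is weakly $\ell$-independent as soon as
\begin{equation}\label{eq:box}
  \PP[\rn K\rest_{[m]}=K\land F]=\PP[\rn K\rest_{[m]}=K]\cdot\PP[F]
\end{equation}
for all $m\geq\ell$, all $K\in\cK_m[T]$ and all $r(m,\ell)$-boxes $F$.

To construct couplings we pass from $\Omega$ to $\Omega\times[0,1]$. This provides independent
uniform variables $\rn\eta_A\in[0,1]$ that are independent of $\rn\theta$. If a fixed symmetric
measurable rule decides from $(\rn\theta_A,\rn\eta_A)_{A\in r(S)}$ whether a $j$-set $S$ is an edge
of $\rn G$, then $(\rn K,\rn G)$ is the array of a theon, and hence a coupling.

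\subsection{Entropy}

Entropy is applied only to random variables with finitely many values. We use the chain rule,
subadditivity, the fact that conditioning does not increase entropy, and the following three
facts~\cite[Chapter~2]{CT06}. A variable with at most $N$ values has entropy at most $\log N$. The
mutual information $I(\rn X;\rn Y)\df H(\rn X)-H(\rn X\mid\rn Y)$ is non-negative, and is zero only
if $\rn X$ and $\rn Y$ are independent. Finally, if $\rn X$ has at most $N$ values and differs from
some function of $\rn Y$ with probability $\delta$, then
$H(\rn X\mid\rn Y)\leq h(\delta)+\delta\log N$, where $h$ is the binary entropy function (Fano's
inequality).

\section{Main results}\label{sec:main}

Our main purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem~3.10]{CR23}}]\label{thm:UCouple}
  For every $\ell\in\NN_+$ and every limit object $\phi$ of a theory $T$, these conditions are
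  equivalent.
  \begin{enumerate}
  \item $\phi\in\UCouple[\ell]$.\label{c:uc}
  \item For each $j\in[\ell]$, $\phi$ is uniquely coupleable with $\psi_{j,p}$ for some
    $p\in(0,1)$.\label{c:each}
  \item $\phi$ is uniquely coupleable with $\psi_{1,p_1}\otimes\cdots\otimes\psi_{\ell,p_\ell}$ for
    some $p_1,\ldots,p_\ell\in(0,1)$.\label{c:prod}
  \item $\phi$ is weakly $\ell$-independent.\label{c:some}
  \item All $T$-ons representing $\phi$ are weakly $\ell$-independent.\label{c:all}
  \item $\phi$ is $\ell$-local.\label{c:local}
  \item $\phi\otimes\lin\in\UInduce[\ell]$.\label{c:order}
  \end{enumerate}
\end{theorem}

Its companion is not used in the proof, but takes little additional work.

\begin{theorem}[{\cite[Theorem~3.11]{CR23}}]\label{thm:UInduce}
  For every $\ell\in\NN_+$ and every limit object $\phi$, these conditions are equivalent.
  \begin{enumerate}
  \item $\phi\in\UInduce[\ell]$.\label{i:ui}
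  \item For some $p\in(0,1)$, $\phi$ is uniquely inducible by all $\ell$-hypergraphons of edge
    density $p$.\label{i:single}
  \item $\phi$ is symmetrically $\ell$-local.\label{i:local}
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:UCouple} is the conjunction of the implications in Table~\ref{tab:proofs}. The
first four rows form a cycle through the first six conditions, and the last two rows attach the
seventh.

\begin{table}[ht]
  \centering
  \begin{tabular}{ll}
    Implication & Proof location\\
    \hline
    \ref{c:all}$\implies$\ref{c:some}$\implies$\ref{c:local} & Lemma~\ref{lem:local}\\
    \ref{c:local}$\implies$\ref{c:uc} & Lemmas~\ref{lem:thin} and~\ref{lem:disjoint}\\
    \ref{c:uc}$\implies$\ref{c:prod}$\implies$\ref{c:each} & Lemma~\ref{lem:tests}\\
    \ref{c:each}$\implies$\ref{c:all} & Lemma~\ref{lem:peel}\\
    \ref{c:local}$\implies$\ref{c:order} & Lemma~\ref{lem:toorder}\\
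    \ref{c:order}$\implies$\ref{c:all} & Lemma~\ref{lem:fromorder}
  \end{tabular}
  \caption{The proof of Theorem~\ref{thm:UCouple}.}\label{tab:proofs}
\end{table}

\section{Basic properties}\label{sec:basic}

We begin with the entropy inequality.

\begin{lemma}\label{lem:entropy}
  Let each of the pairs $(\rn X_1,\rn Y_1),\ldots,(\rn X_N,\rn Y_N)$ be distributed as
  $(\rn X,\rn Y)$, and suppose that $\rn X_1,\ldots,\rn X_N,\rn Z$ are mutually independent. Then
  \[
    N\cdot I(\rn X;\rn Y)\leq H(\rn Y_1,\ldots,\rn Y_N\mid\rn Z).
  \]
\end{lemma}

\begin{proof}
  By independence and the chain rule,
  \[
    N\cdot H(\rn X)=H(\rn X_1,\ldots,\rn X_N\mid\rn Z)
    \leq H(\rn Y_1,\ldots,\rn Y_N\mid\rn Z)+\sum_{i=1}^N H(\rn X_i\mid\rn Y_i),
  \]
  and the last sum equals $N\cdot H(\rn X\mid\rn Y)$.
\end{proof}

The implication \ref{c:all}$\implies$\ref{c:some} of Theorem~\ref{thm:UCouple} is immediate, and
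\ref{c:some}$\implies$\ref{c:local} is the case $\rn X_i=\rn K\rest_{V_i}$ of the next lemma.

\begin{lemma}\label{lem:local}
  Let $\rn K$ be the array of a theon, and let the finite sets $V_1,\ldots,V_s$ pairwise share at
  most $\ell$ vertices. For each $i$, let $\rn X_i$ be a function of $\rn K\rest_{V_i}$ that is
  independent of $\low$. Then $\rn X_1,\ldots,\rn X_s$ are mutually independent.
\end{lemma}

\begin{proof}
  A set of size greater than $\ell$ lies in at most one $V_i$. So once $\low$ is fixed, the
  $\rn X_i$ depend on disjoint sets of variables, and
  \[
    \PP[\forall i,\ \rn X_i=x_i]=\EE\Bigl[\prod_i\PP[\rn X_i=x_i\mid\low]\Bigr]
    =\prod_i\PP[\rn X_i=x_i].\qedhere
  \]
\end{proof}

\section{Unique coupleability}\label{sec:UCouple}

We first pass from locality to unique coupleability. Given $m\in\NN_+$ and a prime $q\geq m$,
identify $[mq]$ with $[m]\times\FF_q$. Each of the $q^{\ell+1}$ polynomials $f\in\FF_q[x]$ of degree
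at most $\ell$ gives an injection
\[
  \alpha_f\colon[m]\to[mq],\qquad\alpha_f(v)\df(v,f(v)).
\]
Two distinct polynomials agree in at most $\ell$ points, so the images of these injections pairwise
share at most $\ell$ vertices. Call an array $\rn L$ \emph{$\ell$-thin} if, for every fixed $m$,
\[
  H\bigl((\alpha_f^*\rn L)_f\bigr)=o(q^{\ell+1})\qquad(q\to\infty).
\]
This property depends only on the distribution of $\rn L$. That is why we shall never have to
compare two representations of one object.

\begin{lemma}\label{lem:thin}
  If the distribution of $\rn L$ has rank at most $\ell$, then $\rn L$ is $\ell$-thin.
\end{lemma}

\begin{proof}
  We may use a representation in which $\rn L\rest_{[m]}$ is a function of
  $(\rn\theta_A)_{A\in r(m,\ell)}$. Fix $m$ and $\epsilon>0$. Each of the finitely many events
  $\rn L\rest_{[m]}=L$ can be approximated arbitrarily well by a finite union of $r(m,\ell)$-boxes.
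  Let $\chi\colon\Omega\to[c]$ be the finite partition generated by the sides of all these boxes. If
  the approximations are good enough, Fano's inequality gives
  \[
    H\bigl(\rn L\rest_{[m]}\bigm|(\chi(\rn\theta_A))_{A\in r(m,\ell)}\bigr)\leq\epsilon.
  \]
  Put $\rn W\df(\chi(\rn\theta_A))_{A\in r(mq,\ell)}$. By exchangeability,
  $H(\alpha_f^*\rn L\mid\rn W)\leq\epsilon$ for every $f$. Hence
  \[
    H\bigl((\alpha_f^*\rn L)_f\bigr)\leq H(\rn W)+\sum_f H(\alpha_f^*\rn L\mid\rn W)
    \leq(mq)^\ell\log c+\epsilon q^{\ell+1}.
  \]
  As $c$ does not depend on $q$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:disjoint}
  Let $(\rn K,\rn L)$ be a coupling of $\phi$ with another limit object. If $\phi$ is $\ell$-local
  and $\rn L$ is $\ell$-thin, then $\rn K$ and $\rn L$ are independent.
\end{lemma}

\begin{proof}
  Fix $m$. Every pair $(\alpha_f^*\rn K,\alpha_f^*\rn L)$ is distributed as
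  $(\rn K\rest_{[m]},\rn L\rest_{[m]})$, and the $\alpha_f^*\rn K$ are mutually independent by
  locality. Lemma~\ref{lem:entropy}, with constant $\rn Z$, gives
  \[
    q^{\ell+1}\cdot I(\rn K\rest_{[m]};\rn L\rest_{[m]})
    \leq H\bigl((\alpha_f^*\rn L)_f\bigr)=o(q^{\ell+1}).
  \]
  So $\rn K\rest_{[m]}$ and $\rn L\rest_{[m]}$ are independent, for every $m$.
\end{proof}

These two lemmas prove \ref{c:local}$\implies$\ref{c:uc}. We turn to the hypergraph tests.

\begin{lemma}[Theorem~\ref{thm:UCouple}\ref{c:uc}$\implies$\ref{c:prod}$\implies$\ref{c:each}]
  \label{lem:tests}
  Every $\phi\in\UCouple[\ell]$ is uniquely coupleable with
  $\psi\df\psi_{1,p_1}\otimes\cdots\otimes\psi_{\ell,p_\ell}$. Every $\phi$ that is uniquely
  coupleable with $\psi$ is uniquely coupleable with each $\psi_{j,p_j}$.
\end{lemma}

\begin{proof}
  All predicates of $\psi$ have arity at most $\ell$, so $\psi$ has rank at most $\ell$. For the
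  second assertion, take a coupling $(\rn K,\rn G)$ of $\phi$ and $\psi_{j,p_j}$, and couple it
  independently with the remaining factors of $\psi$. The result is a coupling of $\phi$ and $\psi$,
  so $\rn K$ is independent of $\rn G$.
\end{proof}

The next lemma shows that a single test in arity $j$ controls each variable $\rn\theta_A$ with
$|A|=j$.

\begin{lemma}\label{lem:one}
  Let $\phi$ be uniquely coupleable with $\psi_{j,p}$, where $j\in\NN_+$ and $p\in(0,1)$, and let
  $\rn K$ be the array of any theon representing $\phi$. Let $A\subseteq[m]$ have size $j$, and
  suppose that no member of $\cC\subseteq r(m)$ contains $A$. Then for every $K\in\cK_m[T]$ and
  every $\cC$-box $F$, the event ``$\rn K\rest_{[m]}=K\land F$'' is independent of $\rn\theta_A$.
\end{lemma}

\begin{proof}
  Let $\rn Y$ be the indicator of this event, and let $B_C$ ($C\in\cC$) be the sides of $F$. Fix a
  measurable $B\subseteq\Omega$ and put $\delta\df\min\{p,1-p\}$. Declare a $j$-set $S$ to be an
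  edge of $\rn G$ if
  \[
    \rn\eta_S<p+\delta\bigl(\One[\rn\theta_S\in B]-\mu(B)\bigr).
  \]
  The right-hand side lies in $[0,1]$ and has mean $p$, so the edges appear independently with
  probability $p$. Thus $(\rn K,\rn G)$ is a coupling of $\phi$ and $\psi_{j,p}$, and by hypothesis
  $\rn G$ is independent of $\rn K$. Let $\rn X$ indicate that $A$ is an edge. Integrating out
  $\rn\eta_A$, we get
  \[
    \Cov(\rn X,\rn Y)=\delta\cdot\Cov(\One[\rn\theta_A\in B],\rn Y),
  \]
  so it suffices to prove that $I(\rn X;\rn Y)=0$.

  Take disjoint sets $U_1,\ldots,U_m\subseteq\NN_+$ with $|U_v|=n$ for $v\in A$ and $|U_v|=1$ for
  $v\notin A$. There are $n^j$ injections $\alpha$ with $\alpha(v)\in U_v$ for all $v\in[m]$. For
  each of them, let $(\rn X_\alpha,\rn Y_\alpha)$ be the copy of $(\rn X,\rn Y)$ computed from
  $(\alpha^*\rn\theta,\alpha^*\rn\eta)$. Put $\rn Z\df\rn K\rest_{U_1\cup\cdots\cup U_m}$. The sets
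  $\alpha(A)$ are distinct and $\rn G$ is independent of $\rn K$, so the $\rn X_\alpha$ and $\rn Z$
  are mutually independent.

  Given $\rn Z$, all the $\rn Y_\alpha$ are determined by the bits
  $\One[\rn\theta_{\alpha(C)}\in B_C]$. Each $C\in\cC$ misses a vertex of $A$, and therefore has at
  most $n^{j-1}$ images $\alpha(C)$. By Lemma~\ref{lem:entropy},
  \[
    n^j\cdot I(\rn X;\rn Y)\leq H\bigl((\rn Y_\alpha)_\alpha\bigm|\rn Z\bigr)\leq|\cC|\,n^{j-1}.
  \]
  Now let $n\to\infty$.
\end{proof}

\begin{lemma}[Theorem~\ref{thm:UCouple}\ref{c:each}$\implies$\ref{c:all}]\label{lem:peel}
  Suppose that for each $j\in[\ell]$, $\phi$ is uniquely coupleable with some $\psi_{j,p}$,
  $p\in(0,1)$. Then every theon representing $\phi$ is weakly $\ell$-independent.
\end{lemma}

\begin{proof}
  List $r(m,\ell)$ as $A_1,\ldots,A_s$ in order of non-increasing size, so that no set is contained
  in a later one. Applying Lemma~\ref{lem:one} with $A=A_i$ and $\cC=\{A_{i+1},\ldots,A_s\}$ for
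  $i=1,\ldots,s$ in turn, we obtain
  \[
    \PP[\rn K\rest_{[m]}=K\land\forall i,\ \rn\theta_{A_i}\in B_{A_i}]
    =\PP[\rn K\rest_{[m]}=K]\cdot\prod_{i=1}^s\mu(B_{A_i}).
  \]
  This is~\eqref{eq:box}.
\end{proof}

\section{Unique inducibility}\label{sec:UInduce}

We now know that conditions \ref{c:uc}--\ref{c:local} of Theorem~\ref{thm:UCouple} are equivalent.
It remains to add~\ref{c:order}.

\begin{lemma}[Theorem~\ref{thm:UCouple}\ref{c:local}$\implies$\ref{c:order}]\label{lem:toorder}
  If $\phi$ is $\ell$-local, then $\phi\otimes\lin\in\UInduce[\ell]$.
\end{lemma}

\begin{proof}
  Let $(\rn K,{\rn\prec},\rn G)$ be a coupling of $\phi\otimes\lin$ with an $\ell$-hypergraphon. The
  restriction of $({\rn\prec},\rn G)$ to $[mq]$ takes at most $(mq)!\,2^{(mq)^\ell}$ values, so its
  entropy is $O(q\log q+q^\ell)=o(q^{\ell+1})$. Thus $({\rn\prec},\rn G)$ is $\ell$-thin, and by
  Lemma~\ref{lem:disjoint} it is independent of $\rn K$.

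  The event $Q$ that $\rn G\rest_{[m]}$ is complete is invariant under permutations of $[m]$. By
  exchangeability, all $m!$ orders on $[m]$ are equally likely to occur together with $Q$, so
  ${\rn\prec}\rest_{[m]}$ is independent of $Q$. Hence $\rn K\rest_{[m]}$, ${\rn\prec}\rest_{[m]}$
  and $Q$ are mutually independent.
\end{proof}

For the converse we show that unique inducibility gives weak independence up to isomorphism.

\begin{lemma}\label{lem:clique}
  Let $\rn K$ be the array of any theon representing $\phi\in\UInduce[\ell]$, and let $m\geq\ell$.
  Then $[\rn K\rest_{[m]}]$ is independent of $\low$.
\end{lemma}

\begin{proof}
  Let $E$ be an event of the form $\rn K\rest_{[m]}\cong M$, and fix measurable sets
  $B_A\subseteq\Omega$ for $A\in r(m,\ell)$. For a map $c\colon[m]\to[m]$, let $F_c$ be the box
  ``$\rn\theta_A\in B_{c(A)}$ for all $A\in r(m,\ell)$'', where $c(A)$ is the image of $A$, and put
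  \[
    D_c\df\PP[E\land F_c]-\PP[E]\cdot\PP[F_c].
  \]
  Since $E$ involves only the variables indexed by $r(m)$, it is enough to show that
  $D_{\mathrm{id}}=0$.

  Let $(t_1,\ldots,t_m)$ be a probability vector. Use $\rn\eta_{\{v\}}$ to give each vertex $v$ a
  color $\rn c(v)\in[m]$ with this distribution. Declare an $\ell$-set $S$ to be an edge of $\rn G$
  if $\rn\theta_A\in B_{\rn c(A)}$ for all $A\in r(S)$. As $m\geq\ell$, the hypergraph
  $\rn G\rest_{[m]}$ is complete exactly when $F_c$ holds for $c=\rn c\rest_{[m]}$. The colors are
  independent of $\rn\theta$, so unique inducibility says that
  \[
    \sum_{c\colon[m]\to[m]}D_c\,t_{c(1)}\cdots t_{c(m)}=0.
  \]
  A homogeneous polynomial that vanishes on all probability vectors is zero. The coefficient of
  $t_1\cdots t_m$ is the sum of $D_c$ over all permutations $c$. Since $E$ is invariant under
  permutations of $[m]$, each of these terms equals $D_{\mathrm{id}}$ by exchangeability. Hence
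  $m!\,D_{\mathrm{id}}=0$.
\end{proof}

\begin{lemma}[Theorem~\ref{thm:UCouple}\ref{c:order}$\implies$\ref{c:all}]\label{lem:fromorder}
  If $\phi\otimes\lin\in\UInduce[\ell]$, then every theon representing $\phi$ is weakly
  $\ell$-independent.
\end{lemma}

\begin{proof}
  Let $\rn K$ be the array of such a theon, and let $\rn\prec$ order the vertices $v$ by the values
  $\rn\eta_{\{v\}}$. Then $(\rn K,{\rn\prec})$ is the array of a theon over $\Omega\times[0,1]$ that
  represents $\phi\otimes\lin$. Take $m$, $K$ and $F$ as in~\eqref{eq:box}. Let $E$ be the event
  that $(\rn K,{\rn\prec})\rest_{[m]}$ is isomorphic to $K$ with its natural order, and let $O$ be
  the event $\rn\eta_{\{1\}}<\cdots<\rn\eta_{\{m\}}$. On $O$, the event $E$ just says that
  $\rn K\rest_{[m]}=K$. Moreover, $O$ is independent of $\rn\theta$, and $E$ is independent of
  $F\land O$ by Lemma~\ref{lem:clique}. Therefore
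  \[
    \PP[\rn K\rest_{[m]}=K\land F]\cdot\PP[O]=\PP[E\land F\land O]=\PP[E]\cdot\PP[F]\cdot\PP[O].
  \]
  Cancel $\PP[O]=1/m!$. Taking for $F$ the sure event shows that $\PP[E]=\PP[\rn K\rest_{[m]}=K]$,
  and~\eqref{eq:box} follows.
\end{proof}

The proof of Theorem~\ref{thm:UCouple} is now complete.

\begin{proof}[Proof of Theorem~\ref{thm:UInduce}]
  \ref{i:local}$\implies$\ref{i:ui}. Let $(\rn K,\rn G)$ be a coupling of $\phi$ with an
  $\ell$-hypergraphon. By Lemma~\ref{lem:thin}, $\rn G$ is $\ell$-thin. The proof of
  Lemma~\ref{lem:disjoint}, with $[\alpha_f^*\rn K]$ in place of $\alpha_f^*\rn K$, shows that
  $[\rn K\rest_{[m]}]$ is independent of $\rn G\rest_{[m]}$ for every $m$.

  \ref{i:ui}$\implies$\ref{i:local}. By Lemma~\ref{lem:local} and exchangeability, it suffices to
  show that $[\rn K\rest_{[m]}]$ is independent of $\low$ for every $m$. For $m\geq\ell$ this is
  Lemma~\ref{lem:clique}. Let $m<\ell$, $M\in\cK_m[T]$ and $\rho\df\PP[\rn K\rest_{[m]}\cong M]$.
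  For $n\geq\ell$, the number of $m$-subsets of $[n]$ inducing a copy of $M$ is a function of
  $[\rn K\rest_{[n]}]$ and also a function of $\low$. By Lemma~\ref{lem:clique} it is almost surely
  constant, so its mean $\binom nm\rho$ is an integer. Taking the $m$-th finite difference in $n$, we
  see that $\rho$ is an integer. Thus $[\rn K\rest_{[m]}]$ is almost surely constant.

  \ref{i:ui}$\implies$\ref{i:single} is immediate. For the converse, let $(\rn K,\rn G)$ be a
  coupling of $\phi$ with an $\ell$-hypergraphon of edge density $d$. The case $d=0$ is trivial, so
  let $d>0$. For $|\epsilon|\leq\min\{p,1-p\}$, the $\ell$-sets $S$ with
  $\rn\eta_S<p+\epsilon(\One[S\in\rn G]-d)$ form a hypergraph of density $p$ coupled with $\rn K$.
  By~\ref{i:single},
  \[
    \Cov\Bigl(\One[\rn K\rest_{[m]}\cong M],\
    \prod_{S\in\binom{[m]}{\ell}}\bigl(p+\epsilon(\One[S\in\rn G]-d)\bigr)\Bigr)=0.
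  \]
  The left-hand side is a polynomial in $\epsilon$, so it also vanishes at $\epsilon=p/d$. There the
  product is a positive multiple of the indicator that $\rn G\rest_{[m]}$ is complete.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have applied Lemma~\ref{lem:one} in arities at most $\ell$. In the remaining arities it answers
the question of~\cite[Section~10]{CR23} on a Galois correspondence between $\UCouple[\ell]$ and the
objects of rank at most $\ell$.

\begin{corollary}
  If $\phi$ is uniquely coupleable with all members of $\UCouple[\ell]$, then $\phi$ has rank at
  most $\ell$.
\end{corollary}

\begin{proof}
  For $j>\ell$ the object $\psi_{j,1/2}$ is $\ell$-local, and so belongs to $\UCouple[\ell]$. Take a
  theon $\cN$ representing $\phi$ and a predicate $P$ of arity $m$, and let $\rn Y$ indicate that
  $\rn K\vDash P(1,\ldots,m)$. Split $(\rn\theta_A)_{A\in r(m)}$ into the part $\rn\theta'$ with
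  $|A|\leq\ell$ and the rest $\rn\theta''$. Removing the variables of $\rn\theta''$ as in
  Lemma~\ref{lem:peel}, largest sets first, we find that $\rn\theta''$ is independent of
  $(\rn Y,\rn\theta')$. Hence
  $\rn Y=\EE[\rn Y\mid\rn\theta',\rn\theta'']=\EE[\rn Y\mid\rn\theta']$ almost surely. After a change
  on a null set, $\cN_P$ therefore depends only on the coordinates with $|A|\leq\ell$.
\end{proof}

Both uses of Lemma~\ref{lem:entropy} rest on a gap between two rates of entropy growth. No such gap
is apparent for an arbitrary uniquely coupleable pair. In particular, our arguments do not address
another question from~\cite{CR23}: whether the class of objects uniquely coupleable with one fixed
$\psi$ is closed under $\otimes$.

\end{document}
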